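\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\begin{document}
\title{Mergers and the Onset of Monopoly among Internet Providers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the model of Internet providers of Capocci, Caldarelli, Marchetti and Pietronero, including the version with mergers that they only simulated. No mean-field assumption is made. We prove that the degree distribution converges almost surely, and we compute its exponent throughout the scale-free region. Above an explicit merger rate, exactly one provider holds a finite, deterministic fraction of the links. At the threshold one provider still outgrows all the others. Its degree is asymptotic to an explicit multiple of $t/\ln t$, which exceeds by a factor $\ln t$ the value suggested by the degree distribution.
\end{abstract}
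\pacs{05.40.-a, 89.75.Hc, 02.50.Ey}
\maketitle

A network whose newcomers prefer the best connected nodes develops a {\em degree} distribution with a power-law tail, $p_k\propto k^{-\gamma}$ \cite{Yule,Sim,BA}. For pure growth this is a theorem, and the largest degree is a sublinear power of the size of the network \cite{BRST,AGS}. The nodes of an economic network, however, also take customers from each other and buy each other out. The first process spreads the links and the second concentrates them, so one would like to know which of the two prevails.

Here we answer this question for the model of Capocci, Caldarelli, Marchetti and Pietronero \cite{CCMP}. They measured $\gamma\simeq2.2$ on Internet routes, and explained it by providers that enter at rate $r$ and take on average $d$ users from their competitors. By following the average degree of one provider they obtained
\begin{equation}\label{old}
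\gamma=\frac{2-(d+2)r}{1-(d+1)r}.
\end{equation}
They also simulated mergers, and reported a scale-free distribution without a formula for its exponent.

Two later lines of work are close to ours. Loss of links alone can destroy the power law. This was predicted by Deijfen and Lindholm \cite{DL} and recently proved, in a related model, by Gong and Samorodnitsky \cite{GS}. The equations for the degree counts are linear in that case. Merging of nodes makes them nonlinear, and it has been studied through simulations and rate equations \cite{Kim,AD,MTT}. The closest work is that of Alava and Dorogovtsev \cite{AD}. Their ``network C'' combines uniform attachment with preferential merging. From its stationary rate equation they predicted a condensation of links, a power law on both sides of the transition, and the critical tail $1/(k\ln k)^2$ known from percolation in growing networks \cite{DMS}. This scenario, and its detection through a quadratic equation for the mean degree, are due to them. They assume that the stationary state is reached, and they leave open whether the condensate sits on one node or on a few.

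We establish the scenario for the random process of Ref.~\cite{CCMP}, with its own threshold and exponents. We then determine the largest degree, on which the stationary equation gives too little information. To our knowledge this is the first proof of a condensation driven by mergers in a growing network, and the critical law for the largest degree is new even as a prediction. Both rest on an error bound for the degree distribution that stays accurate up to degrees within a power of $\ln t$ of the size of the network.

The model is as follows. At time $t$ there are $N(t)$ providers, with degrees $k_i(t)$, and $K(t)=\sum_ik_i(t)$ links. The initial state is finite and has at least one link. Fix $d>0$ and $0\le f<r$, with $u=1-r-f>0$. At each step one of three events occurs.
\begin{itemize}
\item With probability $u$, a new user joins a provider $j$, chosen with probability $k_j/K$.
\item With probability $r$, a new provider is linked to $D$ uniformly chosen distinct users (to all users, if there are fewer). Here $D$ is Poisson with mean $d$. These users drop their old link ($\epsilon=1$) or, in the second version of the model, keep their old links ($\epsilon=0$).
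\item With probability $f$, a uniformly chosen provider $i$ disappears. All its links pass to one provider $j\ne i$, chosen with probability $k_j/(K-k_i)$. If $k_i=K$ the step is void.
\end{itemize}
Links are counted with multiplicity. A provider without users remains in the list until it is drawn for a merger.

Providers and links accumulate at the rates $\rho=r-f$ and $\nu=u+(1-\epsilon)rd$, so the mean degree tends to $m=\nu/\rho$. The phases depend on two numbers, the strength $\kappa$ of mergers and the strength $\delta$ of entry:
\begin{equation}
\kappa=\frac f{r-f},\qquad \delta=\frac{rd}{\nu}.
\end{equation}
We also set
\begin{equation}
\sigma=\min(1,\,1+\kappa-\delta),\qquad \mu=\frac{m\,\delta}{\max(\kappa,\delta)} .
\end{equation}
We prove three statements, for both values of $\epsilon$.

(A) {\em There is a deterministic distribution $p$, with mean $\mu$, such that the fraction of providers of degree $k$ tends almost surely to $p_k$. More precisely, let $\varphi_x(k)=1-(1-x)^k$ and}
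\begin{equation}
H_t(x)=\frac1{\rho t}\sum_i\varphi_x(k_i(t)),\qquad H(x)=\sum_kp_k\varphi_x(k).
\end{equation}
{\em Then almost surely, for all large $t$ and all $0\le x\le1$,}
\begin{equation}\label{law}
|H_t(x)-H(x)|\le(\ln t)^4\,x^{2/3}\,t^{-1/3}.
\end{equation}

(B) {\em As $k\to\infty$, with a constant $0<C_0<\infty$ that depends on the parameters,}
\begin{equation}\label{tail}
p_k\sim\begin{cases}
C_0\,k^{-1-1/(1+\kappa-\delta)}, & \delta-1<\kappa<\delta,\\
(\nu/f)\,(k\ln k)^{-2}, & \kappa=\delta,\\
C_0\,k^{-(2+\kappa-\delta)}, & \kappa>\delta.
\end{cases}
\end{equation}
{\em For $\kappa<\delta-1$ the tail is exponentially small. For $\kappa=\delta-1$ all moments are finite, but no exponential moment is.}

(C) {\em Let $M_1\ge M_2$ be the two largest degrees. Almost surely, with a random $0<W<\infty$,}
\begin{equation}\label{max}
M_1(t)\sim\begin{cases}
W\,t^{1+\kappa-\delta}, & \delta-1<\kappa<\delta,\\
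K(t)/(\kappa\ln t), & \kappa=\delta,\\
(1-\delta/\kappa)\,K(t), & \kappa>\delta.
\end{cases}
\end{equation}
{\em In the last two cases $M_2/M_1\to0$. For $\kappa\le\delta-1$ one has $M_1=t^{o(1)}$.}

\medskip
We begin by constructing $p$. Put $\lambda=1+\kappa$, $a=\epsilon rd/\nu$, $b=u/\nu$ and $c=f/\nu$. These constants satisfy
\begin{equation}
b-a=1-\delta,\quad cm=\kappa,\quad \lambda d=\delta m,\quad c\mu=\min(\kappa,\delta),\quad \sigma=1-\delta+c\mu .
\end{equation}
As in Refs.~\cite{Yule,AGS}, we observe a branching process at an exponential time. Let $p^{(0)}$ be concentrated at $0$. Given $p^{(j)}$, start from a Poisson number of individuals with mean $d$. Each individual has one child at rate $b$, dies at rate $a$, and has a batch of children with law $p^{(j)}$ at rate $c$. Let $p^{(j+1)}$ be the law of the population at an independent exponential time of rate $\lambda$.

Larger batches give a larger population, so these laws increase stochastically with $j$. Their means obey $\mu_{j+1}=\lambda d/(\kappa+\delta-c\mu_j)$. They therefore increase to the smallest root of
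\begin{equation}
cy^2-(\kappa+\delta)y+\lambda d=(cy-\delta)(y-m),
\end{equation}
which is $\mu$. By monotone convergence, $p^{(j)}$ tends to a probability distribution $p$ with mean $\mu$.

Define
\begin{equation}
I(x)=1-e^{-dx},\qquad v(x,H)=(1-x)(bx+cH)-ax .
\end{equation}
The forward equation of the branching process, averaged over the exponential time, reads $\lambda(H^{(j+1)}-I)=v(x,H^{(j)})\,\partial_xH^{(j+1)}$. Generating functions and their derivatives converge for $|1-x|<1$, so
\begin{equation}\label{stat}
\lambda(H-I)=v(x,H)\,H' .
\end{equation}

\medskip
To prove (A), we first compute the effect of one step. We write $\ell=\ln t$, and $\E_t$ for the expectation given the history up to time $t$. Unless stated otherwise, the constants $C$ and those in $O(\cdot)$ are deterministic and independent of $t$ and $x$.

Call $t$ {\em regular} if the numbers of providers, links and users are within $t^{1/2}\ell$ of $\rho t$, $\nu t$ and $ut$. Almost surely all large times are regular. Indeed, these numbers are sums of independent steps, apart from two corrections. First, $D$ exceeds the number of users only finitely often. Second, void steps only increase $N$ and have conditional probability at most $1/N$, so by the conditional Borel--Cantelli lemma there are $O(\ell)$ of them. The estimates below refer to large regular times.

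Let $\psi_x(k)=kx(1-x)^{k-1}$. If links are marked independently with probability $x$, then $\varphi_x(k)$ and $\psi_x(k)$ are the probabilities of at least one mark and of exactly one mark among $k$ links. Hence
\begin{equation}\label{lip}
|\varphi_x(k+l)-\varphi_x(k)|,\ \ |\psi_x(k+l)-\psi_x(k)|\ \le\ \varphi_x(l)\le\min(1,lx).
\end{equation}
Write $\Phi=\sum_i\varphi_x(k_i)=\rho tH_t$, so that $x\Phi'=\sum_i\psi_x(k_i)$. The quantities $\Phi/x$, $\Phi'$ and $x|\Phi''|$ are at most $K$. Thus $H_t/x$, $H_t'$ and $xH_t''$ are uniformly bounded, and the same holds for $H$.

A new user raises $\Phi$ on average by $x(1-x)\Phi'/K$. A new provider contributes $I(x)+O(1/t)$. If $\epsilon=1$, remove its users from their old providers one at a time. Each removal lowers $\Phi$ on average by the current value of $x\Phi'/K$, and by (\ref{lip}) it changes this value by $O(1/t)$. The event $D>K/2$ is negligible, so the mean loss is $d\,x\Phi'/K+O(1/t)$.

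A merger of $i$ and $j$ lowers $\Phi$ by $\varphi_x(k_i)\varphi_x(k_j)\le1$. The law of $j$ differs from $(k_j/K)_j$ by $k_i/K$ in total variation, and this averages to $1/N$. The same bound covers a void step. The mean loss is therefore $(\Phi/N)[1-(1-x)\Phi'/K]+O(1/t)$. Adding the three events gives
\begin{equation}\label{drift}
\E_t[(t+1)H_{t+1}-tH_t]=\lambda I-\kappa H_t+v(x,H_t)H_t'+O\!\left(x\ell t^{-1/2}+t^{-1}\right).
\end{equation}

Next we sum (\ref{drift}) over a block of $n\le t$ steps. Put $t'=t+n$ and $h=n/t'$. By (\ref{lip}), one step changes $\Phi$ and $x\Phi'$ by at most $2J$, where $J$ equals $x$, $Dx$ or $\varphi_x(k_i)$ in the three events. The conditional means of $J$ and $J^2$ are $O(x)$. We discard the steps that start at an irregular time or have $D$ larger than the logarithm of the current time. Almost surely there are finitely many of them, and at regular times the conditional means change by $O(t^{-2})$.

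Freedman's inequality \cite{Fre} states that a martingale with increments bounded by $R$ and total conditional variance at most $V$ moves by $y$ or more with probability at most $2\exp[-y^2/(2V+2Ry)]$. Here $R=O(\ell)$ and $V=O(nx)$. So, outside an event of probability $t^{-5}$, the martingale parts of $\Phi$ and of $\sum J$ over the block are $O(\ell^2(\sqrt{nx}+1))$. By the Borel--Cantelli lemma this holds for all large $t$, all $n\le t$, and all $x$ on a grid of spacing $1/t$.

In particular $\sum J=O(\ell^2(nx+1))$. Within the block, $H_t$ and $xH_t'$ thus vary by $O(\ell^2(hx+1/t))$, and so does the main term of (\ref{drift}). We sum, divide by $t'$, and use $hxt^{-1/2}\le\sqrt{hx/t}\le h^2x+1/(ht)$. For all $t$ beyond a finite random time $T$, this gives
\begin{equation}\label{block}
H_{t'}-H_t=h\left[\lambda(I-H_t)+v(x,H_t)H_t'\right]+O\!\left(\ell^2\Big[h^2x+\frac1{ht}\Big]\right).
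\end{equation}
The left side and the main term have bounded derivatives in $x$, so (\ref{block}) extends from the grid to all of $[0,1]$.

The main point is that these errors are not amplified. Let $\Delta_t=H_t-H$ and $V(x)=v(x,H(x))$. Subtracting (\ref{stat}) from (\ref{block}), we get, up to the same error,
\begin{equation}
\Delta_{t'}=(1-h\Lambda)\Delta_t+hV\Delta_t',\qquad \Lambda(x)=\lambda-c(1-x)H_t'(x).
\end{equation}
Since $cH_t'\le cK/(\rho t)$ and $H\le\mu x$, in every phase we have
\begin{equation}\label{key}
\Lambda(x)\ge1-Ct^{-1/3},\qquad V(x)\le\sigma x\le x .
\end{equation}
Also $-ax\le V(x)\le C(1-x)$. For $h$ below a constant $h_0\le1/2$, it follows that $1-h\Lambda\ge0$ and that $x+hV(x)$ lies in $[x/2,1]$. Taylor's formula and the bound on $x\Delta_t''$ then give
\begin{equation}
\Delta_{t'}(x)=(1-h\Lambda)\,\Delta_t\big(x+hV(x)\big)+O\!\left(\ell^2\Big[h^2x+\frac1{ht}\Big]\right).
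\end{equation}
Suppose that $|\Delta_t(x)|\le Ax+B/t$ for all $x$. Using (\ref{key}), $(1-h)(1+h)\le1$ and $(1-h)/t=1/t'$, we obtain
\begin{equation}\label{iter}
|\Delta_{t'}(x)|\le(1+Cht^{-1/3})\Big(Ax+\frac B{t'}\Big)+C\ell^2\Big(h^2x+\frac1{ht'}\Big).
\end{equation}

Now fix $\eta\le h_0$ and a final time $t$. Go backwards from $t$ by the map $j\mapsto\lceil(1-\eta)j\rceil$, and stop at the first value below $2\max(T,2/\eta)$. This produces at most $2\ell/\eta$ blocks, each with $\eta/2\le h\le\eta$. At the earliest time $\Delta$ is bounded, so we may start with $A=0$ and $B=C_T/\eta$, where $C_T$ depends on $T$. The product of the prefactors in (\ref{iter}) is bounded, because $\sum_jj^{-4/3}<\infty$. Therefore
\begin{equation}
|\Delta_t(x)|\le C_T\,\ell^3\Big(\eta x+\frac1{\eta^2t}\Big).
\end{equation}
For $x\ge1/t$, the choice $\eta=h_0(xt)^{-1/3}$ gives (\ref{law}). For $x<1/t$ it follows from $|\Delta_t|\le Cx$. Convergence of generating functions implies convergence of the degree frequencies, and (A) is proved.

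\medskip
We turn to the tail (B). Let $z=1-x$ and $G(z)=\sum_kp_kz^k=1-H(x)$. For $|z|=1$ and $z\ne1$,
\begin{equation}
v/z=b(1-z)+a(1-1/z)+c(1-G)
\end{equation}
has positive real part. Equation (\ref{stat}) is thus regular there, and $G$ continues analytically across the unit circle away from $z=1$.

If $G$ also continues to a neighborhood of $z=1$ slit along $z\ge1$, we can use the transfer theorem \cite{FO}. For a function analytic in such a domain, the behavior $x^{-\alpha}(\ln\frac1x)^j$ gives coefficients asymptotic to $k^{\alpha-1}(\ln k)^j/\Gamma(\alpha)$, provided $\alpha\ne0,-1,\dots$. The corresponding $O$ and $o$ bounds transfer for every real $\alpha$. Terms analytic at $x=0$ are negligible.

Put $Y=H/x$. For real $x\downarrow0$ it increases strictly to $\mu$. Equation (\ref{stat}) becomes
\begin{equation}\label{BB}
xY'=R(x,Y)=\frac{\lambda\,[Y-I(x)/x]}{(1-x)(b+cY)-a}-Y,\qquad
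R(0,\mu+\zeta)=\frac{\zeta\,(|\kappa-\delta|-c\zeta)}{\sigma+c\zeta}.
\end{equation}
For $\sigma\ne0$ the function $R$ is analytic near $(0,\mu)$. It vanishes there, and its $Y$ derivative is $\beta=|\kappa-\delta|/\sigma$.

We also need the binomial moments $g_n=\sum_k\binom kn p_k$. If they are all finite, expanding (\ref{stat}) in powers of $z-1$ gives, for $n\ge2$,
\begin{equation}\label{mom}
(\lambda-c\mu-n\sigma)\,g_n=\lambda d^n/n!+b(n-1)g_{n-1}+\Pi_n .
\end{equation}
Here $\Pi_n$ is a polynomial in $g_1,\dots,g_{n-1}$ with nonnegative coefficients. If $\sigma>0$, the left side is nonpositive for large $n$ while the right side is positive. So $G$ {\em cannot be analytic at $z=1$ when $\sigma>0$}.

Suppose first that $\sigma>0$ and $\kappa\ne\delta$, so that $\beta>0$. We use the normal form of the Briot--Bouquet equation \cite{IKSY}. It provides a function $P(x,\omega)$, analytic at the origin with $P(0,0)=0$ and $\partial_\omega P(0,0)=1$, such that $Y=\mu+P(x,\omega)$ turns (\ref{BB}) into $x\omega'=\beta\omega+\chi x^\beta$. The constant $\chi$ is zero unless $\beta$ is an integer. Thus $\omega=x^\beta(\omega_0+\chi\ln x)$, and this supplies the continuation to the slit neighborhood. Up to an analytic term,
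\begin{equation}
H=\begin{cases}\omega_0\,x^{1+\beta}(1+o(1)),&\beta\text{ not an integer},\\
\chi\,x^{1+\beta}\ln x+O(x^{2+\beta}\ln^2x),&\beta\text{ an integer}.\end{cases}
\end{equation}
The leading coefficient is nonzero in both cases, since otherwise $G$ would be analytic at $1$. For integer $n\ge0$, the coefficients of $(1-z)^n\ln(1-z)$ are asymptotic to $(-1)^{n+1}n!\,k^{-n-1}$. In both cases, then, $p_k\sim C_0k^{-\gamma}$ with $C_0>0$ and
\begin{equation}\label{gamma}
\gamma=2+\frac{|\kappa-\delta|}{\min(1,\,1+\kappa-\delta)} .
\end{equation}
These are the first and third lines of (\ref{tail}).

For the threshold $\kappa=\delta$, introduce $\theta(x)=c[\mu-Y(x)]$ and $\tau=\ln(1/x)$. With a dot for $d/d\tau$, Eq.~(\ref{BB}) reads
\begin{equation}\label{theta}
\dot\theta=-\frac{\theta^2}{1-\theta}+c\,[R(x,Y)-R(0,Y)] .
\end{equation}
The last term is $x$ times an analytic function of $(x,Y)$. It is nonnegative for small $x>0$, because $I(x)/x\le d<\mu$ and the denominator in (\ref{BB}) is positive and decreasing in $x$. Hence $d(1/\theta)/d\tau\le2$ for large real $\tau$, so that $1/\theta=O(\tau)$. Inserting this in (\ref{theta}) gives $d(1/\theta)/d\tau=1+O(\theta)+O(\tau^2e^{-\tau})$. We deduce first $1/\theta\sim\tau$ and then
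\begin{equation}\label{crit}
\theta=\frac1\tau+O\Big(\frac{\ln|\tau|}{|\tau|^2}\Big).
\end{equation}

In the strip $|\mathrm{Im}\,\tau|\le\pi$, the derivative of $1/\theta$ stays bounded as long as $1/\theta$ is comparable to $\tau$. Integrating vertically from the real axis therefore continues $\theta$, together with (\ref{crit}), to the slit neighborhood. There (\ref{theta}) gives $\dot\theta\sim-\tau^{-2}$ and $\ddot\theta=O(|\tau|^{-3})$. Since $cxH''=\dot\theta-\ddot\theta$, we find $G''(z)\sim1/(cx\tau^2)$. By transfer, $k^2p_k\sim1/(c\ln^2k)$, which is the second line of (\ref{tail}).

If $\sigma<0$, then $\beta<0$. By the theorem of Briot and Bouquet \cite{IKSY}, Eq.~(\ref{BB}) has an analytic solution with $Y(0)=\mu$ whenever $\beta$ is not a positive integer. Its difference $\omega$ from our solution obeys $x\omega'=(\beta+o(1))\omega$ and tends to $0$ as $x\downarrow0$. This forces $\omega=0$. So $G$ is analytic on the closed unit disc, and the tail is exponentially small.

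If $\sigma=0$, the branching processes that define the $p^{(j)}$ are critical or subcritical. By induction on $j$, their moments grow at most polynomially in time and each $p^{(j)}$ has finite moments of all orders. Suppose the moments of order below $n$ are bounded in $j$. The expansion that gave (\ref{mom}) yields $\lambda g_n^{(j+1)}\le\kappa g_n^{(j)}+C_n$. Since $\kappa<\lambda$, the moment of order $n$ is bounded too. Thus all the $g_n$ are finite. Equation (\ref{mom}) now gives $g_n\ge b(n-1)g_{n-1}$, which excludes exponential moments. This completes (B).

\medskip
We now come to the largest providers. Call a regular time {\em good} if (\ref{law}) holds. Almost surely all large times are good. At a good time,
\begin{equation}\label{top}
\Phi(x)/x=\rho t\,[Y(x)+O(\ell^{-3})]\qquad\text{for }\ \ell^{21}/t\le x\le1 .
\end{equation}
Two providers contribute at most $2$ to $\Phi$, so $\Phi(x)\le2+x(K-M_1-M_2)$. Take $x=\ell^{21}/t$. For $\kappa\ne\delta$, the preceding analysis bounds $\mu-Y(x)$ by a positive power of $x$. For $\kappa=\delta$ we have (\ref{crit}). Hence
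\begin{equation}\label{upper}
\frac{M_1+M_2}{\nu t}\le1-\frac{Y(x)}m+O(\ell^{-3})=
\begin{cases}
O(\ell^{-3}),&\kappa<\delta,\\
1/(\kappa\ell)+O(\ell^{-2}\ln\ell),&\kappa=\delta,\\
1-\delta/\kappa+O(\ell^{-3}),&\kappa>\delta.
\end{cases}
\end{equation}

For a lower bound we follow a {\em lineage}. This means that we pick a provider at some time and, whenever it disappears, pass to the one that receives its links. Let $k(t)$ be the degree along the lineage. There are countably many lineages. We claim that for $\sigma>0$, almost surely, one of them satisfies
\begin{equation}\label{seed}
\liminf_{t\to\infty}\frac{k(t)}{t^{\sigma}}>0\quad(\kappa\ne\delta),\qquad
\liminf_{t\to\infty}\frac{k(t)\ln t}{t}>0\quad(\kappa=\delta).
\end{equation}

Consider the change of $(1-x)^{k(t)}$ in one step from a good time. The lineage absorbs each other provider with probability at least $fk/(NK)$. When it is itself absorbed, $k$ can only grow. Treating the removed users one at a time with (\ref{lip}), we get
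\begin{equation}
\E_t(1-x)^{k(t+1)}-(1-x)^k\le-\frac{\psi_x(k)}K\Big[u(1-x)-\epsilon rd+\frac{f(1-x)}N{\sum_i}'\frac{\varphi_x(k_i)}x\Big]+C\Big(\frac xt+\frac1{t^2}\Big),
\end{equation}
where the sum omits the lineage. Let $\hat x=\max(x,\ell^{21}/t)$. Since $\varphi_x(k)/x$ decreases in $x$, the sum is at least $(\Phi(\hat x)-1)/\hat x$. By (\ref{top}) and $\psi_x\le1$,
\begin{equation}\label{lin}
\E_t(1-x)^{k(t+1)}\le(1-x)^k-\frac{\sigma-\theta(\hat x)}t\,\psi_x(k)+C\,\frac{x+\ell^{-3}}t ,
\end{equation}
where $\theta=c(\mu-Y)$ in every phase.

We let $x$ decrease in time so as to cancel the middle term. Fix a large $s_0$ and a time $t_0\ge e^{s_0}$. For $t\ge t_0$ put $s=s_0+\ln(t/t_0)\le\ell$, and set
\begin{equation}
x_t=e^{-\sigma s}\quad(\kappa\neq\delta),\qquad x_t=se^{-s}\quad(\kappa=\delta).
\end{equation}
By the mean value theorem,
\begin{equation}
(1-x_{t+1})^k\le(1-x_t)^k+(x_t/x_{t+1}-1)\,\psi_{x_{t+1}}(k).
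\end{equation}
Up to $O(t^{-2})$, the factor $x_t/x_{t+1}-1$ equals $\sigma/t$ off the threshold and $(1-1/s)/t$ on it. Apply (\ref{lin}) with $x=x_{t+1}$, for which $\hat x\le s^{21}e^{-\sigma s}$. Off the threshold $\theta(\hat x)\le Cs^{-2}$. On it, (\ref{crit}) gives $\theta(\hat x)\le1/s+Cs^{-2}\ln s$. In both cases
\begin{equation}
\E_t(1-x_{t+1})^{k(t+1)}\le(1-x_t)^{k(t)}+\frac{C\ln s}{t\,s^2}.
\end{equation}

The errors sum to at most $C\ln s_0/s_0$. Add the sum of the remaining errors to $(1-x_t)^{k(t)}$, and stop at the first time from $t_0$ on that is not good. The result is a nonnegative supermartingale. Start the lineage from the largest provider at time $t_0$. If $x_tk(t)<1/2$, then $(1-x_t)^{k(t)}>1/2$. By the maximal inequality, the probability that this ever happens is at most
\begin{equation}
2\,\E(1-x_{t_0})^{M_1(t_0)}+\Pr(\text{some }t\ge t_0\text{ is not good})+C\ln s_0/s_0 .
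\end{equation}
Here $x_{t_0}$ depends only on $s_0$, and $M_1\to\infty$ by (A), since $p$ has unbounded support. Letting $t_0\to\infty$ and then $s_0\to\infty$ proves (\ref{seed}).

For $\kappa\ge\delta$ we show that this lineage takes all the room allowed by (\ref{upper}). At a good time any lineage satisfies
\begin{equation}
\E_tk(t+1)-k\ge\frac kK\Big[u-\epsilon rd+\frac{f(K-k)}N\Big]
=\frac kt\Big[1+\kappa-\delta-\frac{\kappa k}{\nu t}+O(t^{-1/3})\Big].
\end{equation}
For $\kappa>\delta$ put $L_t=(1-\delta/\kappa)\nu t$ and $q_t=(\kappa-\delta)/t$. For $\kappa=\delta$ put $L_t=\nu t/(\kappa\ell)$ and $q_t=1/(t\ell)$. In both cases $X_t=k(t)/L_t$ obeys the logistic inequality
\begin{equation}\label{logi}
\E_tX_{t+1}\ge X_t+q_tX_t(1-X_t)-Ct^{-4/3}\ge X_t+q_tX_t(1-X_t)_+-\frac{C\ln\ell}{t\ell^2}.
\end{equation}
The second step uses (\ref{upper}) to bound the excess of $X_t$ over $1$.

We now use the Robbins--Siegmund theorem \cite{RS}. It concerns nonnegative adapted sequences with $\E_tZ_{t+1}\le(1+A_t)Z_t+B_t-Q_t$. It states that $Z_t$ has a finite limit and $\sum Q_t<\infty$, almost surely on the event where $\sum A_t$ and $\sum B_t$ are finite. Apply it to $Z_t=2-X_t$, started at an arbitrary large good time and stopped at the next time that is not good. This sequence is nonnegative by (\ref{upper}), because $k(t+1)\le M_1(t)+M_2(t)+1$.

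We conclude that $X_t$ converges and that $\sum q_tX_t(1-X_t)_+<\infty$. Since $\sum q_t=\infty$ and $\limsup X_t\le1$, {\em every lineage has $X_t\to0$ or $X_t\to1$}. The lineage in (\ref{seed}) must have $X_t\to1$. But (\ref{upper}) bounds the sum $M_1+M_2$ by $(1+o(1))L_t$. Hence $M_1\sim L_t$ and $M_2=o(L_t)$, as stated in (C).

It remains to treat $\kappa<\delta$, where $\sigma=1+\kappa-\delta<1$. Let $S_n=\sum_ik_i^n$. For $n\ge2$ and at a good time, with constants depending on $n$, the three events act as follows.

A new user adds on average $[nS_n+O(S_{n-1})]/K$. A new provider adds at most $\E D^n$. If $\epsilon=1$, a provider of degree $k$ loses to it $l\le D$ users, with conditional mean $\min(D,K)k/K$. Since $(k-l)^n\le k^n-nk^{n-1}l+Ck^{n-2}Dl$, these losses change $S_n$ on average by at most $[-ndS_n+CS_{n-1}]/K$. A merger adds on average at most
\begin{equation}
\frac1{N(K-M_1)}\sum_{j=1}^{n-1}\binom nj S_jS_{n+1-j}.
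\end{equation}
We separate the term $j=1$, in which $S_1=K$, and use $M_1/K=O(\ell^{-3})$ from (\ref{upper}). This gives
\begin{equation}\label{Sn}
\E_tS_n(t+1)\le\Big(1+\frac{n\sigma+C\ell^{-3}}t\Big)S_n+\frac Ct\Big[S_{n-1}+\frac1t\sum_{j=2}^{n-1}S_jS_{n+1-j}\Big].
\end{equation}

We show by induction that $S_n=O(t^{\max(1,n\sigma)+\eta})$ for every $\eta>0$, now with random constants. This is true for $n=1$. If it holds below $n$, the square bracket in (\ref{Sn}) is $O(t^{\alpha_n+\eta/2})$, where
\begin{equation}
\alpha_n=\max\{1,\ (n-1)\sigma,\ (n+1)\sigma-1\}\le\max(1,n\sigma).
\end{equation}
The Robbins--Siegmund theorem, applied to $S_n/t^{\max(1,n\sigma)+\eta}$, completes the induction. For $\sigma\le0$, the inequality $M_1^n\le S_n$ now gives $M_1=t^{o(1)}$.

For $\sigma>0$ and $n\sigma>1$ we have $\alpha_n<n\sigma$ strictly. The same theorem then shows that $S_n/t^{n\sigma}$ has a finite limit $W_n$. Fix $j>1/\sigma$, and let $\overline W$ and $\underline W$ be the upper and lower limits of $M_1/t^\sigma$. Both are finite. From $M_1^n\le S_n\le M_1^{n-j}S_j$ we get
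\begin{equation}
\overline W^{\,n}\le W_n\le\underline W^{\,n-j}\,W_j\qquad(n>j).
\end{equation}
Taking $n$-th roots and letting $n\to\infty$ gives $\overline W=\underline W$. This limit is positive by (\ref{seed}), and (C) is proved.

\medskip
We can now compare with Ref.~\cite{CCMP}. For $f=0$ and $\epsilon=1$, Eq.~(\ref{gamma}) reduces to (\ref{old}). For $f=0$ and $\epsilon=0$ it gives $\gamma=[2+r(d-2)]/(1-r)$, the value found there for users with several providers. Mergers lower the exponent until it reaches $2$ at $\kappa=\delta$, and beyond that point it rises with $\kappa-\delta$. For $\epsilon=1$ the threshold is
\begin{equation}
f\,(1-r-f)=r\,d\,(r-f).
\end{equation}
With the values $r=0.29$ and $d=0.41$ fitted in Ref.~\cite{CCMP}, this gives $f\simeq0.044$, or about one merger for every seven entries.

The measured exponent alone does not identify the phase. The value $\gamma=2.2$ occurs both at $\delta-\kappa=1/6$ and at $\kappa-\delta=1/5$. With the same $r$ and $d$, the second case corresponds to $f\simeq0.081$, and a single provider then serves about half of the users.

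At the threshold, the usual estimate $t\sum_{k>M_1}p_k\approx1$ would put the largest degree at order $t/\ln^2t$. By (\ref{max}) this is too small by a factor $\ln t$. Moreover, for $\kappa\ge\delta$ the leading position belongs to a lineage and not to a fixed node. The leader is drawn for a merger with probability $f/N\sim\kappa/t$ at each step, so by the conditional Borel--Cantelli lemma it is bought infinitely often.

In summary, the provider market is governed by the balance between mergers and entry. When $\kappa<\delta$, every market share vanishes as a power of time. When $\kappa>\delta$, one provider keeps the share $1-\delta/\kappa$ and the others remain scale-free. When $\kappa=\delta$, one provider already dominates, and its share decays only as $1/(\kappa\ln t)$. We have not computed the amplitude $C_0$ or the law of $W$. Our proofs also do not cover the variant in which providers without users are removed at once, or the networks of Ref.~\cite{AD} in which nodes merge with their neighbors.

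\begin{thebibliography}{99}
\bibitem{Yule} G. U. Yule, Phil. Trans. R. Soc. London B {\bf 213}, 21 (1925).
\bibitem{Sim} H. A. Simon, Biometrika {\bf 42}, 425 (1955).
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady, Random Struct. Algorithms {\bf 18}, 279 (2001).
\bibitem{AGS} K. B. Athreya, A. P. Ghosh and S. Sethuraman, {\em Growth of preferential attachment random graphs via continuous-time branching processes}, arXiv:math/0701649.
\bibitem{CCMP} A. Capocci, G. Caldarelli, R. Marchetti and L. Pietronero, {\em Growing dynamics of Internet providers}, Phys. Rev. E {\bf 64}, 035105 (2001).
\bibitem{DL} M. Deijfen and M. Lindholm, {\em Growing networks with preferential addition and deletion of edges}, arXiv:1509.07032.
\bibitem{GS} X. Gong and G. Samorodnitsky, {\em How robust is scale-free structure? Phase transitions in preferential attachment model under attack}, arXiv:2609.10839.
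\bibitem{Kim} B. J. Kim, A. Trusina, P. Minnhagen and K. Sneppen, Eur. Phys. J. B {\bf 43}, 369 (2005).
\bibitem{AD} M. J. Alava and S. N. Dorogovtsev, {\em Complex networks created by aggregation}, Phys. Rev. E {\bf 71}, 036107 (2005), arXiv:cond-mat/0406607.
\bibitem{MTT} W. Miura, H. Takayasu and M. Takayasu, Phys. Rev. Lett. {\bf 108}, 168701 (2012).
\bibitem{DMS} S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, Phys. Rev. E {\bf 64}, 066110 (2001).
\bibitem{Fre} D. A. Freedman, Ann. Probab. {\bf 3}, 100 (1975).
\bibitem{FO} P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. {\bf 3}, 216 (1990).
\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, {\em From Gauss to Painlev\'e} (Vieweg, Braunschweig, 1991), Chap.~4.
\bibitem{RS} H. Robbins and D. Siegmund, in {\em Optimizing Methods in Statistics}, edited by J. S. Rustagi (Academic Press, New York, 1971), p.~233.
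\end{thebibliography}
\end{document}
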